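\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\ev}{ev}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Extended Formulations for Regular Matroids\\ and the Distance from Planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the independence polytope of a regular matroid on $n$ elements has an extended formulation of size $O((d+1)n)$. Here $d$ is the largest elimination distance to planarity among the graphs of its internally $4$-connected graphic and cographic minors. In rank $r$ we have $d\le 2\min\{r,n-r\}$, so this strengthens the best known bound $O(rn)$. It yields linear size for regular matroids built from planar pieces, and size $O(kn\log(2+r/k))$ for branch-width $k$. The bound extends to all binary matroids whose internally $4$-connected non-regular minors have bounded branch-width.
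\end{abstract}

\section{Introduction}

A polytope $Q$ is an \emph{extension} of a polytope $P$ if some linear map sends $Q$ onto $P$. A linear description of $Q$ is then an \emph{extended formulation} for $P$, and its \emph{size} is its number of inequalities. The \emph{extension complexity} $\xc(P)$ is the least such size.

We study this quantity for the \emph{independence polytope}
\[
 P(M):=\conv\{\chi(I)\mid I\text{ is independent in }M\}
\]
of a matroid $M$ with $n$ elements, rank function $\rk$ and rank $r$. By a theorem of Edmonds~\cite{Edmonds}, it is described by $x\ge0$ and the inequalities $x(F)\le\rk(F)$ for all sets $F$ of elements.

For the graphic and the cographic matroid of a graph $(V,E)$, the formulations of Wong~\cite{Wong} and Martin~\cite{Martin} have size $O(|V||E|)$. Williams~\cite{Williams} achieved linear size for planar graphs. Kaibel, Lee, Walter and Weltge~\cite{KLWW} stated the bound $O(n^2)$ for all regular matroids, but their treatment of $3$-sums contained an error~\cite{KLWWcorr}. Aprile and Fiorini~\cite{AF} then proved $O(n^6)$. Recently, Aprile~\cite{Aprile} proved $O(rn)$, which establishes the quadratic bound and is the best one known. For complete graphs it is optimal up to a polylogarithmic factor, by a result of Pelleriti and Pokutta~\cite{PP}.

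Here we replace the factor $r$ by a structural parameter that is at most $2r$ and can be much smaller. The \emph{elimination distance to planarity} $\ed(G)$ of a graph $G$ is defined as follows~\cite{BD}. It is $0$ if $G$ is planar. Otherwise, it is the maximum over the components of $G$ if $G$ is disconnected, and $1+\min_v\ed(G-v)$ if $G$ is connected. Let $d(M)$ be the maximum of $\ed(G)$ over all $3$-connected graphs $G$ such that $M(G)$ or $M^*(G)$ is an internally $4$-connected minor of $M$, with $d(M):=0$ if there is no such graph. We prove
\[
 \xc(P(M))=O\big((d(M)+1)\,n\big)
\]
for every regular matroid $M$. This contains the bounds of both Aprile and Williams. For instance, if all internally $4$-connected minors of $M$ are planar, we obtain linear size, while the construction in~\cite{Aprile} can have quadratic size. We also weaken the hypothesis: it suffices that $M$ is binary and that its internally $4$-connected non-regular minors have bounded branch-width. We do not lower the worst-case order $n^2$.

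Our proof builds on several earlier ideas. Describing one side of a $3$-sum by five states is due to Aprile and Fiorini~\cite{AF}, and Aprile~\cite{Aprile} showed that the resulting loss need not accumulate along a decomposition tree. Deleting vertices to reach a planar graph was used by Fiorini, Huynh, Joret and Pashkovich~\cite{FHJP}, and recursion on separators by Aprile, Fiorini, Huynh, Joret and Wood~\cite{AFHJW}. These formulations for graphs cannot simply be substituted into~\cite{Aprile}, because the composition there needs stronger formulations that keep track of triangles. We supply two further ingredients. One is a cost function that is exactly subadditive under separations of any order. The other is a linear bound for planar matroids with triangles, obtained by duality.

\paragraph{Outline}
Section~\ref{secArr} introduces subspace arrangements and their cost. Section~\ref{secGraphic} treats the arrangements that come from graphic, cographic and planar matroids. In Section~\ref{secBinary} we reduce to internally $4$-connected matroids and handle bounded branch-width. The main theorem and its consequences are proved in Section~\ref{secResult}, and Section~\ref{secRemarks} discusses what remains open.

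\section{Subspace Arrangements}\label{secArr}

The \emph{nonnegative rank} of a nonnegative matrix is the least number of nonnegative functions on its columns that \emph{generate} all its rows, meaning that every row is a nonnegative combination of them. It is subadditive and is at most the number of distinct rows. Deleting or repeating rows or columns does not increase it.

All vector spaces below are finite-dimensional over $\F$, and $\spn{\cdot}$ denotes the span. An \emph{arrangement} is a family $\cL=(L_i)_{i\in J}$ of subspaces of a vector space, called its \emph{members}. We always write $m:=|J|$. The arrangement is \emph{thin} if all members have dimension at most two. In that case each member has at most five subspaces.

A \emph{selection} is a family $X=(X_i)_{i\in J}$ of subspaces $X_i\subseteq L_i$, and we write $\spn X:=\sum_iX_i$. A selection $U$ is \emph{independent} if the sum $\sum_iU_i$ is direct. It is a \emph{base} if, in addition, $\spn U=\spn\cL$. Adding one vector at a time extends every independent selection to a base. For a selection $X$ and an independent selection $U$, put
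\[
 \sigma(X,U):=\dim\spn X-\sum_{i\in J}\dim(X_i\cap U_i)\ \ge 0 .
\]
Let $\kappa(\cL)$ be the nonnegative rank of $\sigma$, with rows indexed by $X$ and columns by $U$.

Suppose that a binary matroid $M$ is represented by vectors $(a_e)_{e\in E}$, and let $\cL_M:=(\spn{a_e})_{e\in E}$. The slacks $\rk(F)-|F\cap I|$ are values of $\sigma$ for this arrangement. Yannakakis' theorem~\cite{Yannakakis}, which bounds the extension complexity by the nonnegative rank of a slack matrix, therefore gives
\begin{equation}\label{eqXc}
 \xc(P(M))\le\kappa(\cL_M)+n .
\end{equation}

Let $\kappa_b(\cL)$ be the nonnegative rank of $\sigma$ restricted to the columns that are bases. For thin $\cL$ we have
\begin{equation}\label{eqBase}
 \kappa(\cL)\le\kappa_b(\cL)+5m .
\end{equation}
To see this, extend each independent $U$ to a base $U'$. Then $\sigma(X,U)-\sigma(X,U')$ is the sum over $i$ of the nonnegative terms $\dim(X_i\cap U_i')-\dim(X_i\cap U_i)$. Each of these matrices has at most five distinct rows.

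We now define the cost. For $j\in J$ and independent $U$ with $U_j=0$, put
\[
 \sigma_j(X,U):=\sigma(X,U)-\dim X_j+\dim(X_j\cap\spn U).
\]
The \emph{cost} $c(\cL)$ is the largest nonnegative rank of the matrices $\sigma_j$, $j\in J$.

\begin{lemma}\label{lemCost}
The matrices $\sigma_j$ are nonnegative. If $\cL$ is thin, then $\kappa(\cL)-5\le c(\cL)\le5\kappa(\cL)$.
\end{lemma}
\begin{proof}
Fix $X_j$. Given an independent $U$ with $U_j=0$, obtain $U'$ by replacing $U_j$ with a complement of $X_j\cap\spn U$ in $X_j$. Then $U'$ is independent and $\sigma_j(X,U)=\sigma(X,U')$. This proves nonnegativity. For thin $\cL$ there are at most five choices of $X_j$, which proves the upper bound.

Conversely, given an independent $U$, obtain $U^0$ by replacing $U_j$ with $0$. Then
\[
 \sigma(X,U)-\sigma_j(X,U^0)=\dim X_j-\dim(X_j\cap\spn{U^0})-\dim(X_j\cap U_j).
\]
This is nonnegative because $\spn{U^0}\cap U_j=0$, and it depends on $X$ only through $X_j$.
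\end{proof}

Given a partition $J=J_1\uplus J_2$ into nonempty sets, let $V_t:=\sum_{i\in J_t}L_i$ and $\Gamma:=V_1\cap V_2$. Let $\cL_t$ consist of the members indexed by $J_t$ and one new member $\Gamma$, with index $*$. We call $(\cL_1,\cL_2)$ a \emph{split} of $\cL$ of \emph{order} $\dim\Gamma$. The next lemma takes the place of the subadditivity of $\xc$ under $3$-sums asserted in~\cite{KLWW}.

\begin{lemma}\label{lemSplit}
Every split satisfies $c(\cL)\le c(\cL_1)+c(\cL_2)$.
\end{lemma}
\begin{proof}
By symmetry it suffices to consider $\sigma_j$ with $j\in J_1$. For a row $X$ and a column $U$, put
\[
 P_t:=\sum_{i\in J_t}X_i,\qquad Q_t:=\sum_{i\in J_t}U_i,\qquad b_t:=\sum_{i\in J_t}\dim(X_i\cap U_i),
\]
and let $Y:=P_2\cap\Gamma$ and $W:=Q_2\cap\Gamma$. Let $X^t$ and $U^t$ be the selections of $\cL_t$ that agree with $X$ and $U$ on $J_t$ and have $X^1_*=X^2_*=Y$, $U^1_*=W$ and $U^2_*=0$. Both $U^1$ and $U^2$ are independent. In $\cL_1$ and $\cL_2$, respectively, we have
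\begin{align*}
 \sigma_j(X^1,U^1)&=\dim(P_1+Y)-b_1-\dim(Y\cap W)-\dim X_j+\dim\big(X_j\cap(Q_1+W)\big),\\
 \sigma_*(X^2,U^2)&=\dim P_2-b_2-\dim Y+\dim(Y\cap Q_2).
\end{align*}
Since $(P_1+Y)\cap P_2=Y$, we get $\dim(P_1+Y)+\dim P_2-\dim Y=\dim\spn X$. Moreover, $Y\cap W=Y\cap Q_2$. Finally, $\spn U\cap V_1=Q_1+W$ and $X_j\subseteq V_1$. Hence the two lines add up to $\sigma_j(X,U)$. As $X^t$ depends only on $X$ and $U^t$ only on $U$, the claim follows.
\end{proof}

Call a member \emph{spanned} if it lies in the sum of the other members, and call $\cL$ \emph{cyclic} if all its members are spanned. In a split, the new member $\Gamma$ is spanned on both sides. Furthermore, \emph{spanned members stay spanned}. Indeed, let $L_i$ be spanned, say with $i\in J_1$. Each $x\in L_i$ equals $y+y'$ with $y\in\sum_{l\in J_1\setminus\{i\}}L_l$ and $y'\in V_2$, and then $y'=x+y\in\Gamma$.

For a cyclic arrangement let $Z:=\{z\in\prod_iL_i\mid\sum_iz_i=0\}$. Every projection $Z\to L_i$ is onto, so it embeds the dual space $L_i^*$ in $Z^*$. This defines the \emph{dual arrangement} $\cL^*:=(L_i^*)_{i\in J}$. For a selection $X$ of $\cL$, let $X^\perp$ be the selection of $\cL^*$ formed by the annihilators $X_i^\perp\subseteq L_i^*$.

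\begin{lemma}\label{lemDual}
Let $\cL$ be cyclic and let $U$ be a base. Then $U^\perp$ is a base of $\cL^*$, and $\sigma(X^\perp,U^\perp)=\sigma(X,U)$ for every selection $X$. In particular, $\kappa_b(\cL)\le\kappa(\cL^*)$.
\end{lemma}
\begin{proof}
Put $\ell:=\sum_i\dim L_i$ and $\varrho:=\dim\spn\cL$, so that $\dim Z=\ell-\varrho$. The space $\spn{X^\perp}$ is the annihilator of $Z\cap\prod_iX_i$ in $Z^*$. Therefore
\[
 \dim\spn{X^\perp}=\ell-\varrho-\sum_i\dim X_i+\dim\spn X .
\]
For $X=U$ this equals $\ell-\varrho=\sum_i\dim U_i^\perp$, so $U^\perp$ is a base. From $X_i^\perp\cap U_i^\perp=(X_i+U_i)^\perp$ we get
\[
 \sum_i\dim(X_i^\perp\cap U_i^\perp)=\ell-\varrho-\sum_i\dim X_i+\sum_i\dim(X_i\cap U_i).
\]
Subtracting the two equations completes the proof.
\end{proof}

\section{Graphic and Cographic Matroids}\label{secGraphic}

By a \emph{hypergraph} $H=(V,(h_i)_{i\in J})$ we mean a family of sets $h_i\subseteq V$ of size at most three. Its \emph{shadow} is the simple graph on $V$ in which two vertices are adjacent if they lie in a common $h_i$. For $h\subseteq V$, let $\ev(h)$ be the space of vectors in $\F^V$ whose support is an even subset of $h$. We obtain the thin arrangement $\cL(H):=(\ev(h_i))_{i\in J}$.

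Every selection $X$ of $\cL(H)$ has the form $X_i=\ev(x_i)$ with unique sets $x_i\subseteq h_i$ satisfying $|x_i|\ne1$. The \emph{components} of $X$ are the vertex sets $S$ of those connected components of $(V,(x_i))$ that have at least two vertices. Thus $\dim\spn X=\sum_S(|S|-1)$. A selection $U$, given by sets $u_i$, is independent exactly if its bipartite incidence graph on $V\uplus J$ is a forest.

Call $S\subseteq V$ \emph{connected} if $|S|\ge2$ and $S$ induces a connected subgraph of the shadow. For such $S$ put $X^S:=(\ev(h_i\cap S))_{i\in J}$ and
\[
 s(S,U):=\sigma(X^S,U)=|S|-1-\sum_i\max\{|u_i\cap S|-1,0\}.
\]
This is one less than the number of connected components of $(S,(u_i\cap S))$, isolated vertices included.

A \emph{local function} is a function $U\mapsto\dim(X_i'\cap U_i)-\dim(X_i\cap U_i)$ with $X_i\subseteq X_i'\subseteq\ev(h_i)$. There are at most $25m$ of them, and all are nonnegative. Every selection $X$ satisfies
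\begin{equation}\label{eqComp}
 \sigma(X,\cdot)=\sum_{S\text{ component of }X}s(S,\cdot)\ +\ \text{a sum of local functions}.
\end{equation}
Indeed, each $h_i$ meets at most one component $S$ in two or more vertices. Take $X_i':=\ev(h_i\cap S)$ for this $S$, and $X_i':=0$ if there is none.

The following is Martin's construction~\cite{Martin} for hypergraphs; compare the graphic case in~\cite{AF}.

\begin{lemma}\label{lemRoot}
For each $v\in V$, there are at most $11m$ nonnegative functions that generate $s(S,\cdot)$ for all connected $S$ containing $v$.
\end{lemma}
\begin{proof}
For each independent $U$, choose a root vertex in every connected component of $(V,(u_i))$, with $v$ among the roots. In each nonempty $u_i$, call the vertex nearest to the root the \emph{head} and the others the \emph{tails}. Every vertex that is not a root is a tail of exactly one $u_i$. For $S\ni v$, counting the vertices of $S$ accordingly gives
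\[
 s(S,U)=\sum_{y\in S\setminus\{v\}}[\,y\text{ is a root}\,]+\sum_i[\,S\text{ contains a tail of }u_i\text{ but not its head}\,].
\]
At most $3m$ vertices $y$ can occur in the first sum. The $i$-th term of the second sum depends on $S$ only through $S\cap h_i$, so at most $8m$ functions occur there.
\end{proof}

For a thin arrangement $\cL$, let $N(\cL)$ be the simple binary matroid formed by the nonzero vectors in $\bigcup_iL_i$. For a partition $(A,B)$ of the elements of a matroid, put $\lambda:=\rk(A)+\rk(B)-\rk(A\cup B)$. In a representation this is $\dim(\spn A\cap\spn B)$. Call the partition \emph{violating} if $\lambda\le2$ and $|A|,|B|\ge2^\lambda$. A matroid is \emph{internally $4$-connected} if it has no violating partition. This property is preserved by duality.

We call a thin arrangement \emph{reduced} if it is cyclic, no member is contained in another, and $N(\cL)$ is internally $4$-connected. Graphs representing matroids are taken without isolated vertices. We will use that $\ed$ is monotone under taking subgraphs and that deleting a vertex lowers it by at most one.

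\begin{lemma}\label{lemRep}
Let $\cL$ be reduced, and suppose that $N(\cL)$ has more than ten elements.
\begin{itemize}
\item[(i)] If $N(\cL)\cong M(G)$, then $\cL\cong\cL(H)$ for a hypergraph $H$ with shadow $G$.
\item[(ii)] If $N(\cL)\cong M^*(G)$, then $\cL^*\cong\cL(H)$ for a hypergraph $H$ whose shadow has elimination distance at most $3\ed(G)$.
\end{itemize}
\end{lemma}
\begin{proof}
In both cases $M(G)$ is $3$-connected, so $G$ is simple and $3$-connected. The linear dependencies in a binary representation are determined by the matroid. In (i) we may therefore identify each edge with its incidence vector. The members are then edges and triangles of $G$, which proves (i).

In (ii), let $a_e$ be the vector of the edge $e$. The linear dependencies among these vectors are exactly the edge cuts of $G$. Thus each two-dimensional member is a cut with three edges.

We claim that one shore of such a cut is a single vertex. A shore with $p\ge2$ vertices spans at least $(3p-3)/2$ edges. Since $G$ is simple, this forces $p\ge3$, so the shore spans at least three edges. If both shores were of this kind, let $A$ consist of the edges inside one shore and one edge of the cut, and let $B$ consist of all other edges. Then $|A|,|B|\ge4$, and at most three vertices meet both sets. Hence $(A,B)$ would be violating.

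So the two-dimensional members are the stars $\delta(y)$ of the vertices $y$ in some set $Y$ of vertices of degree three. The one-dimensional members are the edges with no end in $Y$. Obtain $G'$ by subdividing once every edge with both ends in $Y$, and let $V:=V(G')\setminus Y$. For $y\in Y$ and $e\in\delta(y)$, let $v_{y,e}\in V$ be the neighbor of $y$ in $G'$ along $e$. Define $H$ on $V$ by assigning the set $\{v_{y,e}\mid e\in\delta(y)\}$ to the member $\delta(y)$, and the set $\{u,w\}$ to a one-dimensional member $uw$.

For $f\in\F^V$ define $z(f)\in\prod_iL_i$ by
\[
 z(f)_y:=\sum_{e\in\delta(y)}f(v_{y,e})\,a_e,\qquad z(f)_{uw}:=(f(u)+f(w))\,a_{uw}.
\]
In the sum of these vectors, the edges with odd total coefficient form the cut of $\{v\in V(G)\setminus Y\mid f(v)=1\}$. Hence $z(f)\in Z$.

Conversely, let $z\in Z$, and write $z_y=\sum_{e\in\delta(y)}\beta_{y,e}a_e$ and $z_{uw}=\beta_{uw}a_{uw}$. The total coefficients form a cut, so there is $g\in\F^{V(G)}$ such that every edge $pq$ has total coefficient $g(p)+g(q)$. Adding $g(y)$ to all three coefficients $\beta_{y,e}$ does not change $z_y$, so we may assume that $g$ vanishes on $Y$. Put $f:=g$ on $V(G)\setminus Y$. On the vertex subdividing an edge $e=yy'$, put $f:=\beta_{y,e}=\beta_{y',e}$. Then $z=z(f)$.

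We have $z(f)_i=0$ exactly if $f$ is constant on $h_i$. Since $H$ is connected, this identifies $Z$ with $\F^V$ modulo the constants, $Z^*$ with $\ev(V)$, and $L_i^*$ with $\ev(h_i)$.

It remains to bound the elimination distance. The construction of the shadow makes sense for any simple graph $G$ and any set $Y$ of vertices of degree at most three. Call the result $\Delta(G,Y)$. We show $\ed(\Delta(G,Y))\le3\ed(G)$ by induction on $|V(G)|$. If $G$ is planar, so is $\Delta(G,Y)$. If $G$ is disconnected, treat its components separately. Otherwise choose $v$ with $\ed(G-v)=\ed(G)-1$. Delete from $\Delta(G,Y)$ the vertex $v$ if $v\notin Y$, and the at most three neighbors of $v$ in $G'$ if $v\in Y$. What remains is a subgraph of $\Delta(G-v,Y\setminus\{v\})$, which completes the induction.
\end{proof}

A matroid is \emph{planar} if it is the graphic matroid of a planar graph. It is then also cographic. The next lemma extends Williams' bound~\cite{Williams} to arrangements. As in his formulation, we place roots next to each other in the primal and in the dual.

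\begin{lemma}\label{lemPlanar}
If $\cL$ is reduced and $N(\cL)$ is planar with more than ten elements, then $\kappa(\cL)\le121m$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemRep}, we may write $\cL=\cL(H)$ and $\cL^*=\cL(H^*)$, where $H=(V,(h_i))$ has a $3$-connected shadow $G$ and $H^*$ has sets $h_i^*$. By~\eqref{eqBase}, it suffices to show $\kappa_b(\cL)\le116m$. From now on, rows are functions on the bases of $\cL$. By Lemma~\ref{lemDual}, the selections $X$ and $X^\perp$ have the same row.

First we show that \emph{the row of $X$ is nonzero unless $X=0$ or $X=\cL$}. The incidence graph of $H$ is $2$-connected. Deleting a vertex $v\in V$ leaves it connected because $G-v$ is connected and all $h_i$ have at least two vertices. Deleting $i\in J$ leaves it connected because the edges inside $h_i$ contain no cut of $G$: a cut has at least three edges and contains at most two edges of a triangle.

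Suppose that $X$ has a component $S\ne V$. Choose distinct $a,b\in S$ and $t\in V\setminus S$. By $2$-connectivity, the incidence graph has a path from $a$ to $b$ through $t$. For each $i\in J$ on this path, select its two neighbors on the path. This selection is independent, and we extend it to a base $U$. The path is the only one from $a$ to $b$ in the incidence forest of $U$. Hence $s(S,U)>0$, and $\sigma(X,U)>0$ by~\eqref{eqComp}. If instead $V$ is a component of $X$ and $X_i\ne L_i$ for some $i$, choose a base with $U_i=L_i$. Then $\sigma(X,U)=\sum_l(\dim U_l-\dim(X_l\cap U_l))>0$. This proves the assertion.

Now fix $j\in J$. Let $C$ be the cone generated by the local functions of $H$ and $H^*$, together with the functions from Lemma~\ref{lemRoot} for the vertices of $h_j$ in $H$ and of $h_j^*$ in $H^*$. Functions belonging to $H^*$ are evaluated at $U^\perp$. There are at most $50m+66m$ generators. We prove that every row lies in $C$, by induction on the sum of its entries. The rows of $0$ and $\cL$ vanish, so let $X$ be any other selection.

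If $X$ has at least two components, then none of the corresponding selections $X^S$ equals $0$ or $\cL$. Their rows are therefore nonzero. By~\eqref{eqComp}, each has a smaller sum than the row of $X$, so induction and~\eqref{eqComp} put the row of $X$ in $C$. The same argument applies in $H^*$ if $X^\perp$ has at least two components.

Otherwise $X$ has a single component $S$, and $X^\perp$ has a single component $S^*$. If $X_j\ne0$, then $S$ meets $h_j$. If $X_j=0$, then $X_j^\perp\ne0$, so $S^*$ meets $h_j^*$. In either case~\eqref{eqComp} and Lemma~\ref{lemRoot} put the row in $C$.
\end{proof}

\section{Binary and Regular Matroids}\label{secBinary}

\subsection{Seymour's Decomposition Theorem}

We need two results of Seymour~\cite{Seymour}; see also~\cite{Oxley}. The first is the internally $4$-connected case of his decomposition theorem. The second says that the parts of a $1$-sum, of a $2$-sum, and of a $3$-connected $3$-sum are isomorphic to minors of the sum.

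\begin{theorem}[Seymour]\label{thmSeymour}\leavevmode
\begin{itemize}
\item[(i)] An internally $4$-connected regular matroid is graphic, cographic, or isomorphic to the ten-element matroid $R_{10}$.
\item[(ii)] Let $N$ be a simple binary matroid, viewed as a set of vectors, and let $(A,B)$ be a violating partition with $\lambda$ as small as possible. Then $A$ together with the nonzero vectors of $\spn A\cap\spn B$ forms a matroid isomorphic to a minor of $N$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lemReduce}
Let $\cN$ be a class of matroids closed under minors and isomorphism, and let $K\ge125$. Suppose that $c(\cL)\le K(m-2)$ for every reduced arrangement $\cL$ with $m\ge4$ and $N(\cL)\in\cN$. Then $\kappa(\cL)\le(K+30)m$ for every thin arrangement $\cL$ with $N(\cL)\in\cN$.
\end{lemma}
\begin{proof}
We first prove $c(\cL)\le K(m-2)$ for cyclic $\cL$ with $m\ge3$, by induction on $m$. For $m=3$ there are at most $125$ selections, so the bound holds. Let $m\ge4$, and suppose that $\cL$ is not reduced. It suffices to find a split of order at most two with $|J_1|,|J_2|\ge2$ and $N(\cL_1),N(\cL_2)\in\cN$. Both parts are then thin and cyclic with fewer than $m$ members, and Lemma~\ref{lemSplit} gives
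\[
 c(\cL)\le K(|J_1|-1)+K(|J_2|-1)=K(m-2).
\]

If $L_i\subseteq L_j$ for some $i\ne j$, take $J_2:=\{i,j\}$. Then $\Gamma\subseteq L_j$, so both $N(\cL_t)$ are restrictions of $N(\cL)$.

Otherwise each member has one or three nonzero vectors, and $N(\cL)$ has a violating partition $(A,B)$. Choose one with minimum $\lambda$. Put $i$ in $J_1$ if most nonzero vectors of $L_i$ lie in $A$, and in $J_2$ otherwise. Then $V_1\subseteq\spn A$ and $V_2\subseteq\spn B$. Hence $\Gamma\subseteq\spn A\cap\spn B$, and the split has order at most two. Every element of $N(\cL_1)$ lies in $A$ or in $\spn A\cap\spn B$. So $N(\cL_1)\in\cN$ by Theorem~\ref{thmSeymour}(ii), and likewise $N(\cL_2)\in\cN$.

If $|J_1|\le1$, then cyclicity gives $\spn B=\spn\cL$, so $\rk(A)=\lambda$. This is impossible, since $A$ consists of at least $2^\lambda$ distinct nonzero vectors. Thus $|J_1|\ge2$, and by symmetry $|J_2|\ge2$. This completes the induction.

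Now let $\cL$ be any thin arrangement with $N(\cL)\in\cN$. For $m\le2$ the claim follows by counting selections. For $m\ge3$, suppose that $L_i$ is not spanned, and split with $J_1=\{i\}$. Then $c(\cL_1)\le25$, and $\cL_2$ arises from $\cL$ by replacing $L_i$ with a subspace that is spanned. Since spanned members stay spanned, at most $m$ such steps lead to a cyclic arrangement whose matroid is a restriction of $N(\cL)$. Thus $c(\cL)\le(K+25)m$, and Lemma~\ref{lemCost} finishes the proof.
\end{proof}

\subsection{Bounded Branch-Width}

A tree is \emph{cubic} if all its inner nodes have degree three. A matroid has \emph{branch-width} at most $w$ if its elements are the leaves of a cubic tree in which every edge induces a partition with $\lambda\le w-1$. In particular, a matroid with at most ten elements has branch-width at most six.

\begin{lemma}\label{lemWidth}
If $\cL$ is reduced, $m\ge4$, and $N(\cL)$ has branch-width at most $w$, then $c(\cL)\le2^{27w^2}(m-2)$.
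\end{lemma}
\begin{proof}
We first make the members of $\cL$ the leaves of a cubic tree whose edges induce splits of order at most $3w$. Start from a tree that witnesses the branch-width. Each one-dimensional member is already a leaf. Assign each two-dimensional member to the median of its three leaves. For every inner node $\nu$, choose one incident edge and insert new nodes into it next to $\nu$, one for each member assigned to $\nu$. Attach these members to the new nodes as leaves. The edges at these new leaves induce splits of order at most two.

Let $A,B,C$ be the sets of elements in the three branches at an original inner node $\nu$, and put
\[
 Z_\nu:=(\spn A\cap\spn{B\cup C})+(\spn B\cap\spn{A\cup C})+(\spn C\cap\spn{A\cup B}).
\]
This space has dimension at most $3w$, lies in $\spn{B\cup C}$, and contains every member assigned to $\nu$. A member placed in the branch of $A$ lies in $\spn A$, and similarly for $B$ and $C$. Hence, for each remaining edge of the new tree, we can choose $\nu$ and name its branches so that the members on one side lie in $\spn A+Z_\nu$ and those on the other side lie in $\spn{B\cup C}$. The intersection of these two spaces is $Z_\nu$. Taking the smallest subtree that contains all members and suppressing nodes of degree two gives the desired tree.

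While there are more than three members, choose two leaves $i,j$ with a common neighbor and split with $J_2=\{i,j\}$. In $\cL_1$ the two members are replaced by $\Gamma\subseteq L_i+L_j$, so the orders of the remaining splits do not increase. We end with $m-2$ arrangements, each with three members of dimension at most $3w$. A space of this dimension has at most $2^{9w^2}$ subspaces, so each of these arrangements has cost at most $2^{27w^2}$. Now apply Lemma~\ref{lemSplit}.
\end{proof}

\section{Main Result}\label{secResult}

We first combine the planar bound with vertex deletions.

\begin{lemma}\label{lemElim}
If the shadow of a hypergraph $H$ has elimination distance at most $D$, then $\kappa(\cL(H))=O((D+1)m)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lemReduce} to the class of planar matroids. Its hypothesis holds with an absolute constant $K$: use Lemma~\ref{lemWidth} for matroids with at most ten elements, and Lemmas~\ref{lemCost} and~\ref{lemPlanar} for all others. So there is a constant $\gamma_0$ such that $\kappa(\cL(H))\le\gamma_0m$ whenever the shadow of $H$ is planar.

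We show by induction on $|V|$ that the matrix $s$, with rows indexed by the connected sets, has nonnegative rank at most $(\gamma_0+11D)m$. If the shadow is planar, this holds because the rows of $s$ are rows of $\sigma$. If the shadow is disconnected, every connected set and every $h_i$ lies in one of its components, and we add the bounds for the components.

Otherwise choose a vertex $v$ whose deletion lowers the elimination distance of the shadow. By Lemma~\ref{lemRoot}, the rows with $v\in S$ are generated by $11m$ functions. The rows with $v\notin S$ do not change if we remove $v$ from all sets $h_i$ and $u_i$. By induction they are generated by $(\gamma_0+11(D-1))m$ functions. This proves the bound for $s$. By~\eqref{eqComp}, passing from $s$ to $\sigma$ costs at most $25m$ more functions.
\end{proof}

\begin{theorem}\label{thmMain}
There is an absolute constant $\gamma$ with the following property. Let $M$ be a binary matroid on $n$ elements, and let $d\ge0$ and $w\ge6$. Suppose that every internally $4$-connected minor of $M$ has branch-width at most $w$ or is isomorphic to $M(G)$ or $M^*(G)$ for a graph $G$ with $\ed(G)\le d$. Then
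\[
 \xc(P(M))\le\big(\gamma d+2^{\gamma w^2}\big)\,n .
\]
In particular, every regular matroid satisfies $\xc(P(M))=O((d(M)+1)n)$.
\end{theorem}
\begin{proof}
Let $\cN$ be the class of matroids isomorphic to minors of $M$. Consider a reduced arrangement $\cL$ with $m\ge4$ and $N(\cL)\in\cN$. If $N(\cL)$ has branch-width at most $w$, then Lemma~\ref{lemWidth} bounds $c(\cL)$.

Otherwise $N(\cL)$ has more than ten elements and is isomorphic to $M(G)$ or $M^*(G)$ with $\ed(G)\le d$. In the graphic case, Lemmas~\ref{lemRep}(i) and~\ref{lemElim} give $\kappa(\cL)=O((d+1)m)$. In the cographic case, \eqref{eqBase} and Lemmas~\ref{lemDual}, \ref{lemRep}(ii) and~\ref{lemElim} give
\[
 \kappa(\cL)\le\kappa(\cL^*)+5m=O((d+1)m).
\]
Since $c(\cL)\le5\kappa(\cL)$ and $m\le2(m-2)$, the hypothesis of Lemma~\ref{lemReduce} holds with $K=O(d+1)+2^{27w^2}$. The matroid $N(\cL_M)$ is the simplification of $M$, so it belongs to $\cN$. Lemma~\ref{lemReduce} and~\eqref{eqXc} now give the bound.

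For regular $M$, Theorem~\ref{thmSeymour}(i) allows us to take $w=6$ and $d=d(M)$.
\end{proof}

We translate the theorem into more familiar parameters. Put $\mu:=\min\{r,n-r\}$, and exclude the trivial case $\mu=0$.

\begin{corollary}\label{corRegular}
Let $M$ be a regular matroid.
\begin{itemize}
\item[(i)] We have $d(M)\le2\mu$, and thus $\xc(P(M))=O(\mu n)$.
\item[(ii)] If all non-planar internally $4$-connected minors of $M$ have branch-width at most $k\ge1$, then
\[
 \xc(P(M))=O\big(kn\log(2+\mu/k)\big)\qquad\text{and}\qquad\xc(P(M))\le2^{O(k^2)}n .
\]
\item[(iii)] If $M$ has neither $M(K_t)$ nor $M^*(K_t)$ as a minor, then $\xc(P(M))=O(t^{3/2}\sqrt\mu\,n)$. For $t=5$ we have $\xc(P(M))=O(n)$.
\end{itemize}
\end{corollary}
\begin{proof}
Let $G$ be a graph with $p$ vertices as in the definition of $d(M)$. It has at least $3p/2$ edges, so both the rank and the corank of $M(G)$ are at least $p/2$. Neither rank nor corank increases under taking minors. Hence $p\le2\mu$, which proves (i).

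For (ii), let $G$ be non-planar. Branch-width of matroids is invariant under duality, and a bridgeless graph has the same branch-width as its graphic matroid~\cite{HM,MT}. So $G$ has tree-width at most $3k/2-1$ by~\cite{RS}. In every subgraph of $G$ we can therefore delete at most $3k/2$ vertices so that each remaining component has at most half of the vertices. We repeat this until all components have at most $k$ vertices. This gives $\ed(G)=O(k\log(2+p/k))$ and the first bound. The second is Theorem~\ref{thmMain} with $d=0$ and $w=\max\{k,6\}$.

In (iii), $G$ has no $K_t$-minor. By~\cite{AST}, every subgraph with $q$ vertices has a set of at most $t^{3/2}\sqrt q$ vertices whose deletion leaves components with at most $2q/3$ vertices. Summing a geometric series gives $\ed(G)=O(t^{3/2}\sqrt p)$. For $t=5$, Wagner's theorem~\cite{Wagner} says that an internally $4$-connected graph without a $K_5$-minor is planar, $K_{3,3}$, or the Wagner graph on eight vertices. So $d(M)$ is bounded.
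\end{proof}

Part (i) recovers Aprile's theorem and its dual form. Since the branch-width of $M$ is at most $\mu+1$, the first bound in (ii) is never weaker, up to a constant factor. Part (iii) extends the $O(|V|^{3/2})$ bound of~\cite{AFHJW} from graphs to regular matroids. It also confirms, for graphs without a $K_5$-minor, the linear bound on spanning-tree polytopes conjectured in~\cite{FHJP}.

The quadratic bound itself now holds beyond regular matroids.

\begin{corollary}\label{corBinary}
If $M$ is binary and all its non-regular internally $4$-connected minors have branch-width at most $w\ge6$, then
\[
 \xc(P(M))\le O(\mu n)+2^{O(w^2)}n .
\]
In particular, $\xc(P(M))=O(\mu n)$ for every binary matroid without an $M(K_{3,3})$-minor.
\end{corollary}
\begin{proof}
The proof of $d(M)\le2\mu$ did not use regularity, so Theorems~\ref{thmSeymour}(i) and~\ref{thmMain} give the first claim. By Mayhew, Royle and Whittle~\cite{MRW}, an internally $4$-connected binary matroid without an $M(K_{3,3})$-minor is cographic, a M\"obius matroid, or one of finitely many exceptions. M\"obius matroids are single-element extensions of the cographic matroids of cubic or quartic M\"obius ladders, so they have bounded branch-width.
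\end{proof}

\section{Concluding Remarks}\label{secRemarks}

The linear dependence on $d$ in Theorem~\ref{thmMain} is optimal up to a polylogarithmic factor. For $M=M(K_t)$ we have $n=\binom t2$ and $d(M)=\Theta(t)$. The spanning-tree polytope of $K_t$ is a face of $P(M)$, and its extension complexity is $\Omega(t^3/\log^7t)$ by~\cite{PP}.

We have bounded only the size of the formulations, not the time needed to construct them. We also do not know whether the logarithm in Corollary~\ref{corRegular}(ii) is necessary. Finally, for bounded-degree expanders $d$ is linear in $n$, and our bound remains quadratic. We have neither improved nor matched it there, so the following question stays open.

\medskip
\begin{center}
\parbox{0.9\textwidth}{\emph{Are there regular matroids on $n$ elements whose independence polytopes have extension complexity $\Omega(n^2)$?}}
\end{center}
\medskip

\noindent
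By Theorem~\ref{thmMain}, any such matroid must have an internally $4$-connected graphic or cographic minor whose graph has elimination distance $\Omega(n)$ to planarity.

\end{document}
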